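\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.4in]{geometry}
\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\crossing}[3]{%
  \draw[#3,thick] (#1,#2) to[out=0,in=180] (#1+1,#2+1);
  \draw[white,line width=4pt] (#1,#2+1) to[out=0,in=180] (#1+1,#2);
  \draw[#3,thick] (#1,#2+1) to[out=0,in=180] (#1+1,#2);}

\begin{document}
\title[A M\"obius band for $T_{4,9}$]{A M\"obius band for $T_{4,9}$ by erasing two letters.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erasing two letters from a braid word for the torus knot $T_{4,9}$ leaves an unlink together with the edge of a M\"obius band in its complement. This gives a short proof of Lobb's theorem that $T_{4,9}$ is the boundary of a smooth M\"obius band in $B^4$.
\end{abstract}

\maketitle

Lobb \cite{Lobb} disproved Batson's conjecture by drawing a band move from $T_{4,9}$ to the slice knot~$6_1$. Longo \cite{Longo} carried out the isotopies and the rational tangle calculation that identify the result of this move, and he and Sinha \cite{Sinha} extended the example to infinite families. Each of these arguments must recognize a $2$-bridge knot and then supply a slice disc for it. The proof below needs neither step. It rests on one line of algebra in the braid group, and the only link to be recognized is the closure of the identity braid.

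\section*{The conjecture.}

A \emph{pinch move} on a torus knot is surgery along a band that lies in the torus and joins neighbouring strands. Successive pinch moves lead from $T_{p,q}$ to the unknot. Their trace, completed by a disc, is a surface $F_{p,q}\subset B^4$ whose first Betti number counts the moves. Batson's conjecture \cite{Batson} asserts that no smooth non-orientable surface in $B^4$ bounded by $T_{p,q}$ has smaller first Betti number.

By \cite[Lemma 2.1]{JVC}, a pinch move takes $T_{p,q}$ to $T_{|p-2t|,|q-2h|}$, where $t$ and $h$ are the least non-negative solutions of $qt\equiv-1 \pmod p$ and $ph\equiv1 \pmod q$. This gives $T_{4,9}\to T_{2,5}\to T_{0,1}$, so $b_1(F_{4,9})=2$. A M\"obius band bounded by $T_{4,9}$ therefore refutes the conjecture.

\section*{The M\"obius band.}

Inserting or erasing a letter in a braid word changes the closure by a band move. Baader \cite{Baader} and Feller \cite{Feller} build orientable cobordisms between torus links by rewriting braid words and then erasing letters. The rewriting \eqref{eq:word}, which exposes $T_{2,6}$ inside $T_{4,3}$, is an instance of their technique. What we add is to perform it next to three full twists of the opposite sign.

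\begin{theorem}[Lobb]
There is a smooth, properly embedded M\"obius band in $B^4$ with boundary $T_{4,9}$.
\end{theorem}

\begin{proof}
Since we may reflect $B^4$, it is enough to treat the mirror image $K$ of $T_{4,9}$. Let $a,b,c$ be the standard generators of the $4$-strand braid group, let $\delta=abc$, and let $z=\delta^4$ be the full twist, which is central. Then $K$ is the closure of $\delta^{-9}=z^{-3}\delta^3$.

The braid relations give $c\delta=\delta b$, $b\delta=\delta a$, $(ab)^3=(ba)^3$ and $(ba)^2=aba^2$. Hence
\begin{equation}\label{eq:word}
\delta^3=ab\,\delta b\,\delta=(ab)^2\,cb\,\delta=(ab)^2\,\delta\,ba=(ab)^3c\,ba\ \sim\ (ba)^4c=(aba^2)^2c,
\end{equation}
where $\sim$ is the conjugation that moves the final $ba$ to the front. So $K$ is the closure of $z^{-3}(aba^2)^2c$, illustrated in Figure~\ref{fig:braid}. Erase the two letters $b$, and let $L$ be the closure of the remaining braid
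\[
z^{-3}a^6c .
\]

\emph{Strands $1$ and $2$ of $L$ form a two-component unlink $U$.} Indeed, forgetting the other two strands turns $z$ into the $2$-strand full twist $a^2$, and so turns the braid into $a^{-6}a^6=1$.

\emph{Strands $3$ and $4$ of $L$ bound a M\"obius band $M\subset S^3\setminus U$.} To see this, view the braid as a motion of four points in a disc, and follow the segment joining the third point to the fourth. It is rotated with the whole disc by $z^{-3}$, left alone by $a^6$, and given a half turn about its midpoint by $c$. It never meets the first two points and it returns with its ends exchanged, so it sweeps out the required band.

Cap off $U$ with two disjoint smooth discs properly embedded in $B^4$. These miss $M$, and still do so after we push the interior of $M$ slightly into the ball. Now restore the two letters~$b$ by attaching two bands in an added collar of $\partial B^4$. The bands merge the three components of $L$ into the knot $K$, so the resulting smooth surface is a boundary connected sum of $M$ and two discs. It is therefore a M\"obius band.
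\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.75cm,y=0.5cm]
  \foreach \y in {1,2,3,4}{
    \node[left] at (-3,\y) {\footnotesize $\y$};
    \draw[thick] (-3,\y) -- (0,\y);
    \draw[thick] (9,\y) -- (9.5,\y);}
  \draw[thick,fill=white] (-2.4,0.6) rectangle (-0.6,4.4);
  \node at (-1.5,2.5) {$z^{-3}$};
  \foreach \x in {0,2,3,4,6,7}{
    \crossing{\x}{1}{black}
    \draw[thick] (\x,3) -- (\x+1,3) (\x,4) -- (\x+1,4);
    \node[anchor=base] at (\x+0.5,0) {$a$};}
  \foreach \x in {1,5}{
    \crossing{\x}{2}{red}
    \draw[thick] (\x,1) -- (\x+1,1) (\x,4) -- (\x+1,4);
    \node[anchor=base,red] at (\x+0.5,0) {$b$};}
  \crossing{8}{3}{black}
  \draw[thick] (8,1) -- (9,1) (8,2) -- (9,2);
  \node[anchor=base] at (8.5,0) {$c$};
\end{tikzpicture}
\caption{A braid for the mirror image of $T_{4,9}$. Once the two crossings $b$ are erased, the lower pair of strands closes up to an unlink and the upper pair to the edge of a M\"obius band.}
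\label{fig:braid}
\end{figure}

\begin{remark}
The same proof recovers Tairi's result (see \cite{BKST}) that $T_{4,11}$ bounds a smooth M\"obius band in $B^4$. Its mirror image is the closure of $z^{-4}\delta^5$. We have $z=(ab)^3cba\,\delta$ by \eqref{eq:word}. Since $(ab)^2=a^2ba$, and $a$ commutes with $c$ and with $ba^2b$,
\[
\delta^5=ab\,z\,c=a^2ba^3ba\,c\,(ba^2b)\,c^2\ \sim\ a^3ba^3c\,ba^2\,(bc^2b).
\]
Erasing the first two letters $b$ leaves the closure of $z^{-4}a^8c\,(bc^2b)$. The last factor only carries the second point once around the segment joining the third and fourth, so both italicized statements hold as before.
\end{remark}

\end{document}
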